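\documentclass{article}

\usepackage{graphicx,amsmath,amsthm,amssymb,url}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{claim}[equation]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\la}{\lambda}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\aS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\bsq}{\hfill\scalebox{0.8}{$\blacksquare$}}

\title{Semi-invariants and the Foulkes Conjecture\\ in Almost Quadratic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the Foulkes conjecture, for $a\le b$ no partition $\la$ has a larger multiplicity in $\Sym^a(\Sym^b V)$ than in $\Sym^b(\Sym^a V)$.
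By plethystic stability this is true if $\la$ has at most $a$ boxes below its first row.
We prove it for all $a\le b$ and all $\la$ with at most $\varepsilon a^2/\log^2 a$ boxes below the first row, where $\varepsilon>0$ is an absolute constant.
There is no restriction on $\dim V$ or on $b-a$.

We also prove the four-parameter generalization of Vessenes in the same range.
The proofs use explicit semi-invariants and no computer calculation.
\end{abstract}

{\noindent\footnotesize Keywords: Plethysm; Foulkes Conjecture; Semi-invariants; Schur positivity

\smallskip

\noindent MSC2010: 20C30, 05E05, 13A50

}

\section{Introduction}
Let $V$ be a complex vector space of sufficiently large finite dimension.
We write $\mult_\la(a,b)$ for the multiplicity of the irreducible $\GL(V)$-representation $\{\la\}$ in $\Sym^a\Sym^b V$.
The following problem goes back to \cite{Fou:50}.

\begin{conjecture}[Foulkes conjecture]\label{conj:foulkes}
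If $a\le b$, then $\mult_\la(a,b)\le\mult_\la(b,a)$ for every partition $\la$ of $ab$.
\end{conjecture}

One line of work restricts the pair $(a,b)$.
The conjecture holds for $a=2$ \cite{Thr:42}, for $a=3$ \cite{DS:00}, for $a=4$ \cite{MN:05,McK:08}, and for $a+b\le 19$ \cite{EPW:14}.
Cheung, Ikenmeyer and Mkrtchyan \cite{CIM:15} settled $a=5$ by combining a computer calculation with McKay's propagation theorem.
Brion \cite{Bri:93} treated $b\gg a$.
Two recent preprints cover $a=6$ \cite{OAI:26a} and $b\ge a(a-1)$ \cite{OAI:26b}.
None of these results applies when $a$ is large and $b$ is close to $a$.

A second line of work allows all pairs $(a,b)$ and restricts $\la$.
For partitions with two rows the conjecture is Hermite reciprocity \cite{Her:1854}.
Call $|\la|-\la_1$ the \emph{depth} of $\la$.
In depth at most $a$ both multiplicities equal a stable value, which was determined by Manivel \cite{Man:98}.
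Bowman and Paget \cite{BP:18} give another proof.
In both situations the conjecture holds with equality.

We extend the range of depths from linear to almost quadratic. Logarithms are natural.

\begin{theorem}\label{thm:main}
Let $2\le a\le b$. Then $\mult_\la(a,b)\le\mult_\la(b,a)$ for every partition $\la$ of $ab$ with
\begin{equation}\label{eq:depth}
ab-\la_1\ \le\ 10^{-11}\,\frac{a^2}{\log^2 a}.
\end{equation}
\end{theorem}

Vessenes \cite{Ves:04} conjectured more generally that $\mult_\la(a,b)\le\mult_\la(c,d)$ whenever $ab=cd$ and $c,d\ge a$.
This is known in depth at most $a$ \cite{BP:18}, and for partitions with two rows if $a$ divides $c$ or $d$ \cite{RSWY:26}.
Theorem~\ref{thm:main} is the case $(c,d)=(b,a)$ of part (a) below.
Part (b) shows that in our range the inequality is no longer an equality.

\begin{theorem}\label{thm:general}
Let $2\le a\le b$ and let $\la$ be a partition of $ab$ that satisfies \eqref{eq:depth}.
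\begin{enumerate}
\item[(a)] If $ab=cd$ and $c,d\ge a$, then $\mult_\la(a,b)\le\mult_\la(c,d)$.
\item[(b)] If $a<b$ and $\la=(\la_1,\la_2,2)$ with $\la_2\ge a+2$, then $\mult_\la(a,b)<\mult_\la(b,a)$.
\end{enumerate}
\end{theorem}

Part (b) is an instance of a general lower bound on the difference, see \eqref{eq:gap}.

\begin{remark}
Conjecture~\ref{conj:foulkes} asks for all depths up to $ab$.
So for $b=O(a)$, and in particular for $b=a+1$, the depth in \eqref{eq:depth} is within a factor $O(\log^2a)$ of the full conjecture.
We do not close this gap, and we do not settle any new pair $(a,b)$ for all $\la$.
The constant is not optimized, and \eqref{eq:depth} exceeds the stable range only for very large $a$.

The logarithms have a specific source.
In depth $D$ our proof sums over partitions of size at most $D$, and it uses that parts of order $a$ are rare.
A typical partition of $D$ has a largest part of order $\sqrt D\log D$ \cite{EL:41}, so a different idea seems necessary beyond $D\asymp a^2/\log^2a$.\bsq
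\end{remark}

\subsubsection*{Organization of the paper}
Section~\ref{sec:reduction} expresses the multiplicities through semi-invariants and collects their basic properties.
In Section~\ref{sec:comparison} we compare the effect of raising the outer degree with that of raising the inner degree; Section~\ref{subsec:overview} outlines the argument.
The comparison leaves an error term, which we bound in Section~\ref{sec:error}.
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:general}.

\section{Reduction to semi-invariants}\label{sec:reduction}

\subsection{Notation}
Fix $2\le a\le b$ and put $D:=\lfloor 10^{-11}a^2/\log^2a\rfloor$.
Write $V=\IC x\oplus W$ with $\dim W\ge ab$.
Characters of $\GL(W)$ are written as symmetric functions, with the usual notation $h_i$, $h_\alpha$, $s_\mu$, $f[g]$ and $\langle\,,\rangle$.
Standard facts about them and about $\GL$-representations can be found in \cite{Mac:95,GW:09}.

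We write $f\preceq g$ if $\langle f,s_\mu\rangle\le\langle g,s_\mu\rangle$ for all $\mu$ with $|\mu|\le D$.
This relation is preserved under multiplication by a Schur positive series.
If $\alpha$ and $\beta$ are lists of nonnegative integers with the same sum, then
\begin{equation}\label{eq:dom}
h_\alpha\preceq h_\beta\quad\text{if, after sorting, $\alpha$ dominates $\beta$.}
\end{equation}

For a partition $\nu$ with $n_i$ parts equal to $i$ let $P_\nu:=\prod_{i\ge1}h_{n_i}[h_i]$, and let $\ell(\nu)$ be the number of parts.
Forgetting a symmetrization gives
\begin{equation}\label{eq:free}
P_{\nu\cup\alpha}\preceq P_\nu h_\alpha .
\end{equation}
Equality holds if the parts of $\alpha$ are distinct and none of them is a part of $\nu$.
We put
\[
\sigma:=\sum_{i\ge0}h_i,\qquad
A_N^B:=\sum_{\ell(\nu)=N,\ \nu_1\le B}P_\nu,\qquad
A_N:=A_N^\infty,\qquad
\Lambda_n:=\sum_{\substack{\ell(\nu)\le n\\ \text{all parts in }[2,n]}}P_\nu .
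\]
Applying \eqref{eq:free} to the largest part we get, for $N\ge1$ and $B\ge0$,
\begin{equation}\label{eq:largest}
A_N\preceq A_N^B+\sum_{i>B}h_iA_{N-1}.
\end{equation}

\subsection{Semi-invariants}
Let $R:=\Sym\big(\bigoplus_{i\ge0}\Sym^iW\big)$.
For $\xi\in W$ let $m_i(\xi)\in R$ be the generator $\xi^i/i!\in\Sym^iW$, and let $m(\xi):=\sum_i m_i(\xi)$.
Thus $R$ is the ring of polynomials in the coefficients of a generic power series $m$ on $W$.

\begin{definition}
An element of $R$ is a \emph{semi-invariant} if it is fixed by the substitutions $m(\xi)\mapsto e^{v(\xi)}m(\xi)$ for all $v\in W^*$.
Let $\cH(N,B)$ be the space of semi-invariants that are homogeneous polynomials of degree $N$ in $m_0,\ldots,m_B$, where $B=\infty$ is allowed.
Let $\cG(N,B)$ be its image in $R/(m_0)$.
We denote the $\GL(W)$-characters of these spaces by $H(N,B)$ and $G(N,B)$.\bsq
\end{definition}

Both spaces grow with $B$. Since $m_0$ is a semi-invariant, we have
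\begin{equation}\label{eq:GH}
G(N,B)=H(N,B)-H(N-1,B).
\end{equation}
If $\xi_1+\cdots+\xi_N=0$, then every homogeneous component of $m(\xi_1)\cdots m(\xi_N)$ is a semi-invariant.
All our explicit semi-invariants arise in this way.

Setting $m_i(\xi)=x^{B-i}\xi^i/i!$ identifies the forms of degree $N$ in $m_0,\ldots,m_B$ with $\Sym^N\Sym^BV$.
The substitutions above become the action of the unipotent group $x\mapsto x$, $\xi\mapsto\xi+v(\xi)x$.
The invariants of this group in $\{\la\}$ form the irreducible $\GL(W)$-representation of type $(\la_2,\la_3,\ldots)$.
Hence
\begin{equation}\label{eq:mult}
\mult_\la(N,B)=\langle H(N,B),s_\mu\rangle\quad\text{for }\la=(NB-|\mu|,\mu).
\end{equation}
The restriction of this $\{\la\}$ to $\GL(W)$ is the sum of all $\{\rho\}$ such that $\rho/\mu$ is a horizontal strip and $\rho_1\le NB-|\mu|$.
The last condition is automatic if $|\rho|\le NB/2$. By the Pieri rule,
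\begin{equation}\label{eq:branch}
\sigma H(N,B)=A_0^B+\cdots+A_N^B\quad\text{in degrees at most }NB/2.
\end{equation}

In particular, in degrees at most $a$ the series $H(N,B)$ is the same for all $N,B\ge a$.
This proves Theorem~\ref{thm:general} if $D\le a$, where part (b) is vacuous.
\emph{From now on we assume $D>a$, which forces $a>10^{13}$.}

\begin{proposition}\label{pro:basic}
Let $N,B\ge1$.
\begin{enumerate}
\item[(a)] $\sigma G(N,B)=A_N^B$ in degrees at most $(N-1)B/2$.
\item[(b)] $H(N,B)-H(N,B-1)\preceq h_BH(N-1,\infty)$.
\item[(c)] $H(N,N)\preceq\Lambda_N$ and $H(N,\infty)\preceq A_0+\cdots+A_N$.
\item[(d)] $G(N,\infty)\preceq A_{N-1}$.
\item[(e)] If $NB\ge2D$ and $v>B$, then $h_vG(N,B)\preceq G(N+1,v)$.
\item[(f)] Let $u>2B$ be even. Multiplication by the degree $u$ components of the series $m(\xi)m(-\xi)$ is an equivariant injection $\Sym^uW\otimes\cG(N,B)\to\cG(N+2,u)$.
\end{enumerate}
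\end{proposition}

\begin{proof}
(a) Combine \eqref{eq:GH} and \eqref{eq:branch}.

(b) On series truncated after degree $B$, adding a form of degree $B$ commutes with multiplication by $e^{v}$.
So differentiation with respect to $m_B$ maps $\cH(N,B)$ to $\Sym^BW\otimes\cH(N-1,B)$.
Its kernel is $\cH(N,B-1)$.

(c) A series with $m_0\neq0$ can be brought to the form $m_0=1$, $m_1=0$ by a scalar and a factor $e^v$.
So the substitution $m_0=1$, $m_1=0$ embeds $\cH(N,B)$ in the polynomials of degree at most $N$ in $m_2,\ldots,m_B$.

(d) We use a duality that for binary forms goes back to Stroh, see \cite{KP:21}.
By polarization, the forms of degree $N$ in $R$ are the graded dual of the symmetric polynomial functions of $(\xi_1,\ldots,\xi_N)\in W^N$.
A form is a semi-invariant if and only if it annihilates the ideal generated by the coordinates of $\xi_1+\cdots+\xi_N$.
So $\cH(N,\infty)$ is dual to the symmetric polynomial functions on the subspace $\sum_i\xi_i=0$.
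Multiplication by $m_0$ is dual to setting $\xi_N=0$.
Therefore $\cG(N,\infty)$ is dual to those functions that vanish for $\xi_N=0$, and by symmetry they vanish whenever some $\xi_i=0$.
In the coordinates $\xi_1,\ldots,\xi_{N-1}$ they are symmetric polynomials that vanish whenever one argument is zero.
The dual of the space of all such polynomials has character $A_{N-1}$.

(e) By (a), in degrees at most $D$ we have
\[
G(N+1,v)=\sigma^{-1}A_{N+1}^v=\sum_\nu P_\nu\cdot\sigma^{-1}A^B_{N+1-\ell(\nu)},
\]
where $\nu$ has all parts in $(B,v]$ and $|\nu|\le D$.
Only the degrees up to $D-|\nu|$ of the second factor matter, and $D-|\nu|\le(N-\ell(\nu))B/2$.
By (a) we may replace this factor by $G(N+1-\ell(\nu),B)$.
Now all summands are Schur positive, and we keep the one with $\nu=(v)$.

(f) Set $m_i=0$ for all $i>B$ except $i=u/2$.
This fixes $\cG(N,B)$ and sends the degree $u$ component of $m(\xi)m(-\xi)$ to $\pm m_{u/2}(\xi)^2$.
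These squares span a copy of $\Sym^uW$ in variables that do not occur in $\cG(N,B)$.
\end{proof}

\section{The comparison}\label{sec:comparison}

\subsection{Overview}\label{subsec:overview}
We fix
\[
r:=\lfloor a/200\rfloor,\qquad k:=10r.
\]
We start from $H(a,a)$ and raise one of the two arguments.
Raising the first argument from $j-1$ to $j$ adds at least $h_j\Lambda_k$.
Raising the second one adds at most $h_j\Lambda_k$, up to an error term.
In the first step the lower bound leaves the surplus
\[
K:=G(a+1,a)-h_{a+1}\Lambda_k .
\]
This is the character of the kernel of a ring homomorphism on $\cG(a+1,a)$, so we can produce elements of the surplus by multiplication.
We use this to show that $K$ covers the error at every $\mu$ that contains $(a,2)$.
The other $\mu$ are treated directly.

\subsection{Raising the outer degree}
Let $L_n$ be the quotient of $\Sym\big(\bigoplus_{j=2}^n\Sym^jW\big)$ by all products of more than $n$ generators.
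Its character is $\Lambda_n$.
Write $\kappa_j(\xi)\in L_n$ for the generator $\xi^j$, and $t(\xi)\in\Sym W$ for the generator $\xi$.
We define an equivariant ring homomorphism
\[
\varphi_n:R/(m_0)\to\Sym W\otimes L_n,\qquad
m(\xi)\mapsto t(\xi)\exp\Big(\sum_{j=2}^n\kappa_j(\xi)\Big).
\]
Geometrically, we restrict to forms that have a linear factor through a given point.
The map sends $\cG(M,B)$ into $\Sym^MW\otimes L_n$.

\begin{proposition}\label{pro:lower}
Let $n\ge2$ and $4n+5\le a$.
\begin{enumerate}
\item[(a)] For $M\ge a-2$ the map $\varphi_n:\cG(M,a)\to\Sym^MW\otimes L_n$ is surjective.
\item[(b)] Its kernel for $M=a+1$ contains a copy of $\{(a,2)\}\otimes L_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $e\ge f$ the map
\begin{equation}\label{eq:sl2}
\Sym^eW\otimes\Sym^{f+1}W\to\Sym^{e+1}W\otimes\Sym^fW,\qquad g\otimes\xi^{f+1}\mapsto g\xi\otimes\xi^f,
\end{equation}
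is surjective.
Indeed, up to a scalar it is the raising operator of $\mathfrak{sl}_2$ on a space of weight at least $-1$ in $\Sym(W\otimes\IC^2)$.
The same fact underlies McKay's propagation theorem, see \cite{McK:08,Ike:15}.

Let $\theta_j(\xi)\in\cG(3,j)$ be the degree $j$ component of $m(\xi)^2m(-2\xi)$.
We have $\theta_3(\xi)=-2m_1(\xi)^3$, and modulo $m_0$ the degree $2$ component of $m(\xi)m(-\xi)$ is $-m_1(\xi)^2$.
So for $e\ge2$ the space $\cG(e,3)$ contains all $m_1(\xi)^e$, and hence all forms $g(m_1)$ of degree $e$.
For $2\le j\le n$,
\[
\varphi_n(\theta_{j+3}(\xi))=-2\,t(\xi)^3\Big(\big(2+(-2)^j\big)\kappa_j(\xi)+\text{products of at least two $\kappa$'s}\Big),
\]
and $2+(-2)^j\ne0$.

Let $\nu$ have $\ell\le n$ parts, all in $[2,n]$, and let $g$ have degree $M-3\ell\ge n+3$.
The product $g(m_1)\prod_i\theta_{\nu_i+3}(\xi_i)$ lies in $\cG(M,a)$.
Modulo terms with more than $\ell$ factors $\kappa$, its image is a nonzero multiple of
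\[
g(t)\prod_{i=1}^\ell t(\xi_i)^3\,\kappa_{\nu_i}(\xi_i).
\]
We apply \eqref{eq:sl2} three times for each $i$.
This shows that the tensors $g\,\xi_1^3\cdots\xi_\ell^3\otimes\xi_1^{\nu_1}\otimes\cdots\otimes\xi_\ell^{\nu_\ell}$ span $\Sym^MW\otimes\bigotimes_i\Sym^{\nu_i}W$.
So the displayed elements span the summand of $\Sym^MW\otimes L_n$ that belongs to $\nu$.
Surjectivity follows by descending induction on $\ell$.

(b) Let $\eta(\xi)=\xi^2$ be the generators of a new copy of $\Sym(\Sym^2W)$.
For $F\in R/(m_0)$ substitute $m\mapsto(t+\eta)\exp(\sum_j\kappa_j)$, and let $\psi(F)$ be the part of the result that is linear in $\eta$.
Then $\psi$ is equivariant and $\psi(FF')=\psi(F)\varphi_n(F')+\varphi_n(F)\psi(F')$.

Let $e_1,e_2$ be the first two basis vectors of $W$, and let $\beta\in\cG(3,4)$ be the degree $4$ component of $m(e_1)m(e_2)m(-e_1-e_2)$.
After the substitution, every term that involves some $\kappa_j$ has degree at least $5$.
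Hence $\varphi_n(\beta)=0$, and expanding the remaining terms gives
\[
\psi(\beta)=-e_1^2\otimes e_2^2+2\,e_1e_2\otimes e_1e_2-e_2^2\otimes e_1^2,
\]
where the first tensor factor refers to $t$ and the second to $\eta$.
This is a highest weight vector of type $(2,2)$, so $w:=t(e_1)^{a-2}\psi(\beta)$ is one of type $(a,2)$.
The kernel in question contains $\beta\cdot\cG(a-2,a)$.
By (a), its image under $\psi$ contains $w\otimes L_n$.
This image is a subrepresentation, so it contains $\{(a,2)\}\otimes L_n$.
\end{proof}

The proposition applies to $n=k$ and to $n=3k$.

\begin{corollary}\label{cor:lower}
\begin{enumerate}
\item[(a)] $h_M\Lambda_k\preceq h_M\Lambda_{3k}\preceq G(M,a)$ for all $M>a$.
\item[(b)] $s_{(a,2)}\Lambda_{3k}\preceq K$.
\item[(c)] $h_{8r}G(a-1,2r)\preceq K+h_{a-1}h_{8r}\Lambda_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{pro:lower}(a) gives (a).
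It also shows that $K$ is the character of $\cG(a+1,a)\cap\ker\varphi_k$.
Since $\ker\varphi_{3k}\subseteq\ker\varphi_k$, part (b) follows.
For (c), let $K'$ be the character of $\cG(a-1,2r)\cap\ker\varphi_k$, so that $G(a-1,2r)\preceq K'+h_{a-1}\Lambda_k$.
As $\ker\varphi_k$ is an ideal, Proposition~\ref{pro:basic}(f) yields $h_{8r}K'\preceq K$.
\end{proof}

\subsection{Raising the inner degree}
The error term is
\[
E:=\sum_{\substack{j\ge9r,\ i\ge0\\ i+j\ge10r}}h_jh_iA_{a-3}.
\]

\begin{proposition}\label{pro:upper}
For $a\le d\le b$ we have
\[
H(a,b)-H(a,d)\ \preceq\sum_{d<j\le\min(b,\,a+k)}h_j\Lambda_k\ +\ 2aE.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{pro:basic}(b), the left hand side is bounded by $\sum_{d<j\le b}h_jH(a-1,\infty)$.
We write
\[
H(a-1,\infty)=H(k,k)+\big(H(k,\infty)-H(k,k)\big)+\sum_{N=k+1}^{a-1}G(N,\infty).
\]
Parts (b), (c), (d) of Proposition~\ref{pro:basic} and \eqref{eq:largest} with $B=0$ give
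\begin{equation}\label{eq:three}
H(a-1,\infty)\preceq\Lambda_k+\sum_{N=0}^{k-1}\sum_{i>k}h_iA_N+\sum_{N=k-1}^{a-3}\sum_{i\ge1}h_iA_N.
\end{equation}

Let $j>a$ and $N\le a-3$, and put $y:=a-3-N$. Then $j-y\ge N+4$.
A partition with $N$ parts has $n_1\le N$ parts equal to $1$, and these contribute the factor $h_{n_1}$ to $P_\nu$.
By \eqref{eq:dom} we have $h_jh_{n_1}\preceq h_{j-y}h_{n_1+y}$.
So appending $y$ parts equal to $1$ shows
\begin{equation}\label{eq:ones}
h_jA_N\preceq h_{j-y}A_{a-3}.
\end{equation}

Multiply \eqref{eq:three} by $\sum_{d<j\le b}h_j$ and apply \eqref{eq:ones}.
In the first double sum $i>k$, and in the second $j-y>k$.
So in either sum each value of $N$ contributes at most $E$, and together they contribute at most $aE$.
Finally $\Lambda_k\preceq A_0+\cdots+A_k$, and $j>a+k$ implies $j-y>k$.
Thus \eqref{eq:ones} also gives $\sum_{j>a+k}h_j\Lambda_k\preceq(k+1)E\preceq aE$.
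\end{proof}

\section{Bounding the error term}\label{sec:error}

\subsection{Splitting large parts}
We spread the boxes of a large part over about $\log a$ parts of unused sizes.
This can be done in many more ways than it can be undone.
To control the number of parts, we reuse small parts that are already present.

\begin{proposition}\label{pro:split}
\begin{enumerate}
\item[(a)] If $j\ge r$, then $h_jA_{a-3}\preceq a^{-45}A_{a-2}$.
\item[(b)] If $j\ge9r$, $i\ge0$ and $i+j\ge10r$, then $h_jh_iA_{a-3}\preceq a^{-45}h_{9r}A_{a-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $i=T=0$ in case (a) and $T=9r$ in case (b). In both cases $i+j-T\ge r$.
Let $p:=\lceil46\log a\rceil$.

Let $\nu$ have $a-3$ parts and size at most $D$.
At least half of its parts are at most $3D/a$.
So some value $v\le3D/a$ occurs at least $a^2/(7D)\ge2p$ times.
We choose one such $v$ for each $\nu$ and treat together all $\nu$ with the same choice.
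Let $\nu^-$ be $\nu$ with $2p-1$ copies of $v$ removed, and put
\[
S:=i+j-T+(2p-1)v,\qquad z:=\frac S{2p}\ \ge\ \frac{a}{20000\log a}.
\]
Then $z^2\ge250D$, $z\ge2v$ and $z\ge1000p$.
Fix integers $S_1,\ldots,S_p\in\{\lfloor2z\rfloor,\lceil2z\rceil\}$ with sum $S$.

We successively choose integers $u_1,\ldots,u_p\in[z/2,3z/4]$ such that the $2p$ entries of
\[
U:=(u_1,\,S_1-u_1,\,\ldots,\,u_p,\,S_p-u_p)
\]
are distinct and are not parts of $\nu$.
All entries lie in $[z/2,2z]$, and $u_l<S_l-u_l$.
As $\nu$ has at most $2D/z$ parts of size at least $z/2$, each step has at least
\[
z/4-1-2(2D/z+2p)\ge z/8
\]
admissible choices.

The list $(j,i,v^{2p-1})$ dominates $(T,U)$.
In case (a) this holds because all entries of $U$ are at least $v$.
In case (b) all entries of $(T,U)$ are at least $v$, which gives the required inequality between the sums of the $l$ smallest entries for $l\le2p-1$.
The case $l=2p$ follows from $T\le j$ and $2z\le(i+j)/2$.
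By \eqref{eq:dom} and \eqref{eq:free},
\[
h_jh_iP_\nu\ \preceq\ h_jh_ih_v^{2p-1}P_{\nu^-}\ \preceq\ h_Th_UP_{\nu^-}\ =\ h_TP_{\nu^-\cup U}.
\]

The partition $\nu':=\nu^-\cup U$ has $a-2$ parts, and it matters only if $|\nu'|\le D$.
Such a $\nu'$ arises from at most $(2D/z)^p$ tuples $(\nu,u_1,\ldots,u_p)$, because each $u_l$ is one of its parts of size at least $z/2$.
Averaging over the choices and summing over the $\nu$ with the given $v$, we get
\[
h_jh_i\sum_\nu P_\nu\ \preceq\ \Big(\frac{16D}{z^2}\Big)^ph_TA_{a-2}\ \preceq\ a^{-46}h_TA_{a-2}.
\]
There are at most $a$ values of $v$.
\end{proof}

Next we pass from $A_{a-2}$ back to semi-invariants.

\begin{corollary}\label{cor:error}
$E\preceq a^{-40}\,h_{8r}G(a-1,2r)$.
\end{corollary}

\begin{proof}
Only indices $i,j\le D<a^2$ matter.
By \eqref{eq:largest} and Proposition~\ref{pro:split}(a) we have $A_{a-2}\preceq A_{a-2}^{r-1}+a^{-43}A_{a-2}$, and hence $A_{a-2}\preceq2A^{r-1}_{a-2}$.
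Since $(a-3)(r-1)\ge2D$, Propositions~\ref{pro:split}(b) and~\ref{pro:basic}(a) give
\[
E\ \preceq\ a^{-41}h_{9r}A_{a-2}\ \preceq\ 2a^{-41}\sum_{w\ge0}h_{9r}h_wG(a-2,r-1).
\]
By Proposition~\ref{pro:basic}(d), the summands with $w\ge r$ add up to at most $E$.
For $w<r$, \eqref{eq:dom} and Proposition~\ref{pro:basic}(e) show that
\[
h_{9r}h_wG(a-2,r-1)\preceq h_{8r}h_{r+w}G(a-2,r-1)\preceq h_{8r}G(a-1,2r).
\]
Thus $(1-2a^{-41})E\preceq2ra^{-41}h_{8r}G(a-1,2r)$, which implies the assertion.
\end{proof}

\subsection{Using the surplus}
In view of Corollary~\ref{cor:lower}(c), it remains to compare $h_{a-1}h_{8r}\Lambda_k$ with $K$.
We use that the presence of $(a,2)$ in $\mu$ can be detected on a bounded number of tensor factors.

Let $\nu$ be a partition with $\ell$ parts and let
\[
X:=\Sym^{a-1}W\otimes\Sym^{8r}W\otimes\Sym^{\nu_1}W\otimes\cdots\otimes\Sym^{\nu_\ell}W.
\]
For $I\subseteq\{1,\ldots,\ell\}$ let $\GL(W)$ act only on the first two factors and on the factors $\Sym^{\nu_i}W$ with $i\in I$.
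We call the isomorphism types for this action \emph{$I$-types}.
Let $\pi_I$ be the projection onto the sum of all $I$-types that contain $(a,2)$.

\begin{claim}\label{cla:detect}
Suppose that $\mu$ contains $(a,2)$, and let $f\in X$ be nonzero and $\mu$-isotypic for the diagonal action.
Then $\pi_If\ne0$ for some $I$ with $|I|\le5$.
\end{claim}

\begin{proof}
Embed $X$ in $W^{\otimes|\mu|}$.
For each set of four tensor positions consider the projection onto the type $(2,2)$ in these positions.
The $\mu$-isotypic tensors that are killed by all these projections form an $\aS_{|\mu|}$-submodule.
It is zero by Schur--Weyl duality, because $(2,2)$ occurs in the restriction of the Specht module of type $\mu$ to $\aS_4$.
So one of the projections does not kill $f$.
Let $J$ index the factors $\Sym^{\nu_i}W$ that meet its four positions.
Then $|J|\le4$, and $f$ has a nonzero component $f_\rho$ of some $J$-type $\rho$ with $\rho_2\ge2$.

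Now regard $X$ as a weight space for $\GL_{\ell+2}$ in $\Sym(W\otimes\IC^{\ell+2})$.
By the Cauchy formula, $f_\rho$ is $\mu$-isotypic for $\GL_{\ell+2}$ as well.
A vector of this type that is killed by all raising operators $E_{1q}$, $q\ge2$, has first weight coordinate $\mu_1$.
Since $\mu_1>a-1$, we have $E_{1q}f_\rho\ne0$ for some $q$.
If $q>2$, let $I:=J\cup\{q-2\}$, and otherwise let $I:=J$.

The operator $E_{1q}$ preserves $I$-types, and its target has first factor $\Sym^aW$.
So $f_\rho$ has a nonzero component of an $I$-type $\rho'$ with $\rho'_1\ge a$.
As $\rho'\supseteq\rho$, we get $\pi_If_\rho\neq0$.
Finally $\pi_I$ commutes with the projection $f\mapsto f_\rho$, because $J\subseteq I$.
Hence $\pi_If\ne0$.
\end{proof}

\begin{proposition}\label{pro:surplus}
If $|\mu|\le D$ and $\mu$ contains $(a,2)$, then $\langle2aE,s_\mu\rangle\le\frac12\langle K,s_\mu\rangle$.
\end{proposition}

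\begin{proof}
Let $P_\nu$ be a summand of $\Lambda_k$ with $|\nu|\le D$.
Then $h_{a-1}h_{8r}P_\nu$ is the character of the vectors in $X$ that are invariant under permuting equal parts of $\nu$.
For such a vector $f$, the vanishing of $\pi_If$ depends only on the multiset $\alpha=(\nu_i)_{i\in I}$.
Moreover, $\pi_If$ keeps the symmetry among the parts outside $I$.
So Claim~\ref{cla:detect} gives
\[
\langle h_{a-1}h_{8r}P_\nu,s_\mu\rangle\le\sum_{\alpha}\langle F_\alpha P_{\nu\setminus\alpha},s_\mu\rangle .
\]
Here $\alpha$ runs over the submultisets of $\nu$ with at most five parts, and $F_\alpha$ consists of those terms in the Schur expansion of $h_{a-1}h_{8r}h_\alpha$ whose shape contains $(a,2)$.

Every $s_\rho$ in $F_\alpha$ has at most seven rows and fewer than $2a$ boxes.
Its coefficient counts Gelfand--Tsetlin patterns with at most $21$ free entries, so it is at most $(2a)^{21}$.
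The skew shape $\rho/(a,2)$ has $S:=8r+|\alpha|-3$ boxes, and $7r\le S\le6k$.

Choose a list $U$ of eight distinct integers in $[S/9,S/7]$ with sum $S$, none of which is a part of $\nu$.
To do so, split $S$ into four almost equal integers $S_l$, and successively take pairs $(u_l,S_l-u_l)$ with $0.115S\le u_l\le0.12S$.
At most $2(9D/S+8)<0.005S-1$ values are excluded in each step, so this is possible.

Every partition of $S$ with at most seven rows dominates $U$.
Applying this to a constituent of $s_{\rho/(a,2)}$ we see that $s_\rho$ occurs in $s_{(a,2)}h_U$. Therefore
\[
F_\alpha P_{\nu\setminus\alpha}\preceq(2a)^{21}s_{(a,2)}P_{(\nu\setminus\alpha)\cup U}.
\]
The last factor is a summand of $\Lambda_{3k}$.
Each summand arises from at most $a^{13}$ pairs $(\nu,\alpha)$, since it determines $\nu$ once $U$ and $\alpha$ are known.
With Corollary~\ref{cor:lower}(b) we obtain
\[
\langle h_{a-1}h_{8r}\Lambda_k,s_\mu\rangle\le a^{35}\langle s_{(a,2)}\Lambda_{3k},s_\mu\rangle\le a^{35}\langle K,s_\mu\rangle.
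\]
Now Corollaries~\ref{cor:error} and~\ref{cor:lower}(c) give $\langle2aE,s_\mu\rangle\le2a^{-39}(1+a^{35})\langle K,s_\mu\rangle$.
\end{proof}

\section{Completing the proofs}\label{sec:proof}
Let $\la=(\la_1,\mu)$ be a partition of $ab$ with $|\mu|\le D$.

\subsection{The Foulkes inequality}
We first record a variant of Hermite reciprocity.
Evaluation on a difference of alphabets is a standard way to treat shapes close to hooks, see \cite{LR:04}.

\begin{claim}\label{cla:hook}
If $\la_3\le1$, then $\mult_\la(a,b)=\mult_\la(b,a)$.
\end{claim}

\begin{proof}
By \cite{BR:87}, the polynomial $s_\la[x_1+x_2-y]$ vanishes if $\la_3\ge2$, and the polynomials with $\la_3\le1$ are linearly independent.
So it suffices to show that $h_a[h_b[x_1+x_2-y]]$ is symmetric in $a$ and $b$.
By homogeneity we may put $x_1=1$ and $x_2=q$. In terms of $q$-factorials the polynomial becomes
\[
\sum_i(-y)^i\,h_{a-i}(1,\ldots,q^b)\,e_i(1,\ldots,q^{b-1})
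=\sum_{i=0}^{\min(a,b)}(-y)^iq^{\binom i2}\frac{[a+b-i]!}{[a-i]!\,[b-i]!\,[i]!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:general}(b)]
We may assume $a<b$, and by Claim~\ref{cla:hook} also $\mu_2\ge2$.
If $\mu_1\le a$, then $s_\mu$ occurs in no multiple of $h_j$ with $j>a$.
In this case Proposition~\ref{pro:basic}(b) and \eqref{eq:GH} give
\[
\langle H(a,b),s_\mu\rangle=\langle H(a,a),s_\mu\rangle\le\langle H(b,a),s_\mu\rangle .
\]
So suppose that $\mu$ contains $(a,2)$. By Corollary~\ref{cor:lower}(a),
\[
H(b,a)-H(a,a)=\sum_{M=a+1}^bG(M,a)\ \succeq\ K+\sum_{M=a+1}^bh_M\Lambda_k .
\]
Subtracting Proposition~\ref{pro:upper} with $d=a$ gives $H(b,a)-H(a,b)\succeq K-2aE$.
By \eqref{eq:mult}, Proposition~\ref{pro:surplus} and Corollary~\ref{cor:lower}(b),
\begin{equation}\label{eq:gap}
\mult_\la(b,a)-\mult_\la(a,b)\ \ge\ \tfrac12\langle s_{(a,2)}\Lambda_{3k},s_\mu\rangle\ \ge\ 0.
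\end{equation}
This proves Theorem~\ref{thm:main}.

Every integer $j$ with $2\le j\le D$ is a sum of at most $3k$ integers in $[2,3k]$, so $h_j$ occurs in $\Lambda_{3k}$.
Hence the bound \eqref{eq:gap} is positive for $\mu=(a+j,2)$, which proves Theorem~\ref{thm:general}(b).
\end{proof}

\subsection{Four parameters}
Here the two sums of main terms have different lengths, so we need to know that the terms decrease.

\begin{claim}\label{cla:decay}
If $M>a$ and $\sqrt a\le s\le k$, then $(1+3s/a)\,h_{M+s}\Lambda_k\preceq h_M\Lambda_{3k}$.
\end{claim}

\begin{proof}
Pad partitions with zeros, and group the summands $P_\nu$ of $\Lambda_k$ according to $\nu^-:=(\nu_3,\nu_4,\ldots)$ and $S:=\nu_1+\nu_2$.
By \eqref{eq:free}, the sum over one group is bounded by $\sum_zh_{S-z}h_zP_{\nu^-}$, where $\nu_3\le z\le\lfloor S/2\rfloor$.
Let $n\le k+1$ be the number of these $z$.

Consider the $n':=n+\lfloor s/2\rfloor-3$ integers $z'$ with $\nu_3+2\le z'\le\lfloor S/2\rfloor+\lfloor s/2\rfloor-1$.
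They satisfy $3k\ge S+s-z'>z'\ge\nu_3+2$.
So $h_{S+s-z'}h_{z'}P_{\nu^-}$ is a summand of $\Lambda_{3k}$, and different triples $(\nu^-,S,z')$ give different summands.
If $z\le z'$, then \eqref{eq:dom} gives
\[
h_{M+s}h_{S-z}h_z\preceq h_Mh_{S+s-z'}h_{z'},
\]
since the largest entry decreases and the smallest one does not.
We apply this with $z=\nu_3+\lfloor n\omega\rfloor$ and $z'=\nu_3+2+\lfloor n'\omega\rfloor$ and integrate over $\omega\in[0,1)$.
The claim follows, because $n'/n\ge1+(s/2-4)/(k+1)\ge1+3s/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
If $c>d$, then $\mult_\la(d,c)\le\mult_\la(c,d)$ by Theorem~\ref{thm:main}, since $d^2/\log^2d\ge a^2/\log^2a$.
So we may assume $c\le d$.
The case $c=a$ is trivial, so let $a<c\le d<b$.
The positive integer $(c-a)(d-a)$ is divisible by $a$, and therefore $\delta:=d-a\ge\sqrt a$.
Put $\Gamma:=\sum_{M=a+1}^cG(M,a)$. By \eqref{eq:GH},
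\[
H(c,d)-H(a,d)\succeq\Gamma.
\]

For real $\omega\in(a,c]$ let $M:=\lceil\omega\rceil$ and $j:=\lceil\omega d/a\rceil$. Then $j-M\ge\delta$.
Each integer $M\in(a,c]$ is attained on an interval of length $1$, and each integer $j\in(d,b]$ on an interval of length $a/d$.
Where $j\le a+k$ we apply Claim~\ref{cla:decay} with $s=j-M$.
Integrating over $\omega$ and using Corollary~\ref{cor:lower}(a), we find
\[
\sum_{d<j\le\min(b,\,a+k)}h_j\Lambda_k\ \preceq\ \frac{a+\delta}{a+3\delta}\,\Gamma\ \preceq\ \Big(1-\frac1a\Big)\Gamma.
\]
Corollary~\ref{cor:error} and Proposition~\ref{pro:basic}(f) give $2aE\preceq2a^{-39}G(a+1,a)\preceq\Gamma/a$.
So Proposition~\ref{pro:upper} yields $H(a,b)-H(a,d)\preceq\Gamma$.
Hence $H(a,b)\preceq H(c,d)$, and \eqref{eq:mult} finishes the proof.
\end{proof}

\end{document}
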